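# Max-Batching on Interval Graphs with Arbitrary Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the capacitated max-batching problem we are given $n$ weighted intervals and a capacity $U$. The intervals must be partitioned into batches of at most $U$ pairwise intersecting intervals, and each batch costs its largest weight. Nonner proved that the problem is NP-hard and gave a PTAS for constant $U$. We determine its approximability when $U$ is part of the input: it admits a PTAS, but no efficient PTAS unless FPT = W[1]. Our scheme runs in time $(2U)^{g(\varepsilon)}$ times a fixed polynomial, so it is an efficient PTAS for every fixed capacity.

## 1 Introduction

The *capacitated max-batching problem* is a basic model of batch scheduling with compatibility constraints. Each job $j$ has an interval $I_j$ and a weight $w_j$. Up to $U$ jobs can form a batch if their intervals have a common point. The goal is to partition the jobs into batches $B_1,B_2,\dots$ that minimize $\sum_i\max_{j\in B_i}w_j$. Equivalently, we seek a cheapest partition of a weighted interval graph into cliques of size at most $U$.

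The following are two typical applications.

- **Batch processing.** A furnace holds $U$ items. Item $j$ must be treated for time at least $w_j$ at a temperature in $I_j$. The objective is the total running time of the furnace.
- **Aggregation on a chain.** Message $j$ starts at distance $w_j$ from a sink and must arrive during $I_j$. A packet carries up to $U$ messages, which it collects on its way. The objective is the total distance travelled by the packets.

Without the capacity, the problem is solved by dynamic programming [1, 6, 7]. With unit weights it is also solvable in polynomial time [2, 6]; see [5] for a version in which the cost of a batch depends on its position. With both weights and a capacity, Nonner [12] proved NP-hardness even for constant $U$, and gave a *polynomial-time approximation scheme* (PTAS) for that case.

To our knowledge, the existence of a PTAS has remained open when $U$ is part of the input. The best ratio we are aware of is 2. It is obtained by solving the uncapacitated problem and splitting the oversized batches, an approach that Correa and Megow [3] analyzed for a wider class of costs.

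The same objective has been studied for other families of feasible sets. There is a PTAS for independent sets of an interval graph [13], and Kawase, Kimura, Makino and Sumita [10] gave one for independent sets of a matroid. Neither result covers cliques of bounded size.

### Our results

Our main result is a deterministic PTAS for arbitrary capacity (Theorem 4.6). Its running time is $(2U)^{g(\varepsilon)}$ times a polynomial independent of $\varepsilon$, where $g(\varepsilon)=2^{O(1/\varepsilon^2)}$. For fixed $U$ it is therefore an *efficient PTAS* (EPTAS), that is, one with running time $f(\varepsilon)$ times a fixed polynomial.

We also prove that the dependence of the exponent on $\varepsilon$ cannot be removed. For arbitrary capacity there is no EPTAS unless FPT = W[1] (Theorem 3.2). Table 1 summarizes the results.

**Table 1.** Approximability of max-batching on interval graphs (new results in bold).

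| capacity | algorithms | hardness | reference |
|---|---|---|---|
| none | P | | [1, 6, 7] |
| constant | PTAS, **EPTAS** | NP-hard | [12], Section 4 |
| part of the input | 2-approx., **PTAS** | **no EPTAS unless FPT = W[1]** | [3], Sections 3, 4 |

The main difficulty is that a job with a long interval can use spare room in batches far apart, so the line does not split into independent parts. We cut the line into cells and separate the jobs into short and long ones. In a cell, we enumerate the positions and maximum weights of a bounded number of batches, together with the room they leave for long jobs of each weight. A linear program then chooses among these options and distributes the long jobs.

Two facts make this program accurate. A long job can always be served at an amortized price close to $w_j/U$, so cells that need many batches require no enumeration. Moreover, by Hall's theorem, little is lost when all long intervals are shrunk to a coarse grid.

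Several ingredients are known. Fixing the maximum weight of each part and then testing feasibility is the approach of [10, Section 3.2]. We bound the range of the weights by the shifting technique [8], and round by counting the support of a vertex solution as in [11]. The hardness proof encodes vertices by numbers with distinct sums, a device also used in [9].

### The organization of the paper

Section 2 contains definitions and basic properties, including a reduction to a bounded number of weights. Section 3 proves the hardness result. Section 4 presents the approximation scheme.

## 2 Preliminaries

### 2.1 Model

An instance consists of a set $J$ of $n$ jobs and a positive integer $U$, which we may assume to be at most $n$. Job $j$ has a closed bounded interval $I_j$ and a weight $w_j>0$, all given by rational numbers. Jobs of weight zero could be served alone at no cost, so we exclude them. We write $w(J')=\sum_{j\in J'}w_j$.

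A *batch* is a nonempty set of at most $U$ jobs whose intervals have a common point. For intervals, this is the same as intersecting pairwise. The *position* of a batch is the largest left endpoint of its intervals; it lies in all of them. The *cost* of a batch is its largest weight. A *batching* of a job set is a partition of it into batches, and $\mathrm{OPT}$ denotes the minimum total cost of a batching of $J$.

### 2.2 Basic properties

**Proposition 2.1.**

(a) $\mathrm{OPT}\ge w(J)/U$.

(b) Let $J'\subseteq J$ have weights at most $W$, and let $X$ be a finite set of points that meets every interval of $J'$. In polynomial time we can find a batching of $J'$ of cost at most $w(J')/U+W|X|$. It has at most $|J'|/U+|X|$ batches, each with a common point in $X$.

*Proof.* A batch $B$ costs at least $w(B)/U$, which gives (a).

For (b), assign each job to a point of $X$ in its interval. At each point, sort the jobs by nonincreasing weight and cut the list into groups of size $U$, the last possibly smaller. The first group costs at most $W$. Every later group costs at most $1/U$ times the total weight of the group before it. Summing over the points gives both bounds. ∎

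A *slot* is a pair $(t,v)$ consisting of a point $t$ and a *height* $v$. Job $j$ *fits* this slot if $t\in I_j$ and $w_j\le v$. A list of slots *accommodates* a set of jobs if each job can be assigned to a slot that it fits, with at most $U$ jobs per slot. Such an assignment gives a batching whose cost is at most the sum of the heights.

The following is the observation of [10, Section 3.2], specialized to our setting.

**Proposition 2.2.** In polynomial time we can decide whether a given list of slots accommodates a given set of jobs, and find an assignment if it does.

*Proof.* This is a bipartite matching problem with $U$ copies of each slot. ∎

We also use the deficiency form of Hall's theorem [14].

**Lemma 2.3.** Let $S$ be a finite set of items. Item $j$ may be put into any bin of a set $N(j)$, and bin $R$ has integer capacity $\kappa_R\ge0$. The minimum number of items left unassigned is
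$$\max_{Z\subseteq S}\Bigl(|Z|-\sum_{R\in N(Z)}\kappa_R\Bigr),\qquad\text{where } N(Z)=\bigcup_{j\in Z}N(j).$$

Fix an integer $h\ge30$, and put
$$\varepsilon=1/h,\qquad W=2^{h+1},\qquad q=h^2+1 .$$
An instance is *normalized* if its $2n$ endpoints are distinct and its weights take at most $q$ values, all in $[1,W]$.

**Proposition 2.4.** An $\alpha$-approximation algorithm for normalized instances yields a $(1+4\varepsilon)(1+\varepsilon)\alpha$-approximation algorithm for all instances. The reduction makes at most $hn$ calls and does not increase the capacity.

*Proof.* Sort the endpoints, putting left endpoints first among equal ones, and replace each by its rank. The endpoints are now distinct, and the same pairs of intervals intersect as before.

For $a\in\{0,\dots,h-1\}$ and $i\in\mathbb Z$, let *band* $i$ consist of the jobs with
$$2^{ih+a}\le w_j<2^{(i+1)h+a}.$$
Split every batch of an optimal solution according to the bands. Suppose a batch has largest weight $w$, lying in band $i$. Its parts in the lower bands together cost at most
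$$\sum_{i'<i}2^{(i'+1)h+a}\le 2\cdot2^{ih+a}.$$
As $a$ varies, $\lfloor\log_2w\rfloor-(ih+a)$ takes each value in $\{0,\dots,h-1\}$ once. The average of the extra cost over $a$ is therefore at most $4w/h$. Hence, for some $a$, the optimal costs of the bands add up to at most $(1+4\varepsilon)\mathrm{OPT}$.

We try every $a$ and solve each nonempty band separately. Scale the weights of a band into $[1,2^h)$ and round them up to powers of $1+\varepsilon$, which loses a factor of at most $1+\varepsilon$. The rounded weights are at most $W$. They take at most $q$ values because $(1+\varepsilon)^{h^2}\ge2^h$. ∎

## 3 Hardness for arbitrary capacity

We reduce from *Multicolored Clique*. Its input is a graph on the vertices $1,\dots,N$, partitioned into classes $V_1,\dots,V_k$, and the question is whether some clique meets every class. This problem is W[1]-hard with parameter $k$. Under the Exponential Time Hypothesis (ETH), it has no algorithm with running time $f(k)N^{o(k)}$ [4].

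The reduction passes through the *list circulation* problem. Here each arc $e$ of a loopless digraph has a nonempty list $L_e$ of positive integers. We must choose a value $x_e\in L_e$ for every arc so that inflow equals outflow at every node.

**Lemma 3.1.** Multicolored Clique reduces in polynomial time to list circulation with $O(k^2)$ nodes, $O(k^2)$ arcs, and list entries of size $O(k^2N^3)$.

*Proof.* We may assume that $k\ge2$ and that every two classes are joined by an edge. Let $M=kN^2+1$ and $\phi(v)=vM+v^2$.

Create a node $z$, a node $i$ for each class, and a node $\{i,j\}$ for each pair of classes. The arcs and their lists are:

- $z\to i$, with list $\{(k-1)\phi(v):v\in V_i\}$;
- $i\to\{i,j\}$, with list $\{\phi(v):v\in V_i\}$;
- $\{i,j\}\to z$, with list $\{\phi(u)+\phi(v):u\in V_i,\ v\in V_j,\ uv\text{ an edge}\}$.

A clique meeting every class gives a circulation by choosing its vertices and edges.

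Conversely, consider a circulation. Conservation at node $i$ reads $(k-1)\phi(v_i)=\sum_{j\ne i}\phi(v_{ij})$ for some $v_i,v_{ij}\in V_i$. Comparing quotients and remainders modulo $M$ gives
$$\sum_{j\ne i}v_{ij}=(k-1)v_i,\qquad \sum_{j\ne i}v_{ij}^2=(k-1)v_i^2 .$$
Thus $\sum_{j\neq i}(v_{ij}-v_i)^2=0$, and every $v_{ij}$ equals $v_i$.

Conservation at $\{i,j\}$ now reads $\phi(v_i)+\phi(v_j)=\phi(u)+\phi(v)$ for some edge $uv$. The two pairs have the same sum and the same sum of squares, so $\{v_i,v_j\}=\{u,v\}$. Therefore $v_1,\dots,v_k$ form a clique. ∎

**Theorem 3.2.** For integer weights, deciding whether $\mathrm{OPT}\le\Gamma$ is W[1]-hard with parameter $\Gamma$. Consequently, capacitated max-batching has no EPTAS unless FPT = W[1]. Under ETH, it has no approximation scheme with running time $f(\varepsilon)\,n^{o(\varepsilon^{-1/4})}$.

*Proof.* Take the instance of Lemma 3.1, and name its nodes $2,\dots,p$, where $p=O(k^2)$. Multiply all list entries by $p!$. Let $Z$ be the largest entry, and set $U=Z+1$.

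For each arc $e=(u,v)$, with list $y_1<\dots<y_r$, choose points $t_0<t_1<\dots<t_{r+1}$. Different arcs use disjoint segments of the line. Put $y_0=0$ and $y_{r+1}=Z$, and create the following jobs:

- three *anchors*: $[t_0,t_0]$ of weight $v$, $[t_1,t_r]$ of weight $1$, and $[t_{r+1},t_{r+1}]$ of weight $u$;
- for $0\le i\le r-1$, exactly $(y_{i+1}-y_i)/v$ *left jobs* $[t_0,t_i]$ of weight $1$;
- for $2\le i\le r+1$, exactly $(y_i-y_{i-1})/u$ *right jobs* $[t_i,t_{r+1}]$ of weight $1$.

These numbers are chosen so that, for $1\le i\le r$,
$$\text{exactly } y_i/v \text{ left jobs and exactly } (Z-y_i)/u \text{ right jobs do not contain } t_i. \tag{1}$$

For a node $c$, let $d(c)$ be its number of incident arcs and $d^+(c)$ its number of outgoing arcs. Create
$$g_c=d(c)Z-d^+(c)Z/c$$
*global jobs* of weight $c$, whose intervals contain all the segments. Finally, let $\Gamma=\sum_{(u,v)}(u+v+1)$ be the total weight of the anchors.

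**Claim 3.3.** There is a batching of cost at most $\Gamma$ if and only if there is a list circulation.

*Proof of Claim 3.3.* For a choice of values $x_e\in L_e$, let $b(c)$ be the inflow minus the outflow at $c$. Then
$$\sum_{e\text{ entering }c}\frac{x_e}{c}+\sum_{e\text{ leaving }c}\frac{Z-x_e}{c}=\frac{d^+(c)Z+b(c)}{c}. \tag{2}$$

Suppose first that $x$ is a circulation. We form one batch for each anchor. If $x_e=y_i$, the middle anchor of $e$ takes all left and right jobs that contain $t_i$. This batch has at most $1+Z/2+Z/2=U$ jobs. The other left jobs join the anchor at $t_0$, and the other right jobs join the anchor at $t_{r+1}$. By (1) and (2), the $d(c)$ batches with an anchor of weight $c$ have room for exactly $g_c$ further jobs. We fill this room with the global jobs of weight $c$. The total cost is $\Gamma$.

Conversely, suppose a batching has cost at most $\Gamma$. The anchors are pairwise disjoint, so they lie in different batches. It follows that there are no other batches, and that each batch costs exactly the weight of its anchor.

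In particular, the batch of a middle anchor contains no global job. Its position is $t_i$ for some $1\le i\le r$, and we set $x_e=y_i$. The left jobs that miss $t_i$ must be with the anchor at $t_0$, and the right jobs that miss $t_i$ must be with the anchor at $t_{r+1}$.

Fix $c\ge2$. Every global job of weight at least $c$ lies in a batch whose anchor has weight at least $c$. Counting the jobs other than anchors in these batches, by (1) and (2), gives
$$\sum_{c'\ge c}\Bigl(g_{c'}+\frac{d^+(c')Z+b(c')}{c'}\Bigr)\le\sum_{c'\ge c}d(c')Z .$$
That is, $P_c:=\sum_{c'\ge c}b(c')/c'\le0$. On the other hand,
$$2P_2+P_3+\dots+P_p=\sum_{c=2}^p b(c)=0 .$$
Hence every $P_c$ is zero, and so is every $b(c)$. Thus $x$ is a circulation. ∎

The instance has $f(k)N^{O(1)}$ jobs for a computable $f$, and $\Gamma=O(k^4)$. This proves the first statement. All costs are integers, so a $(1+\frac1{2\Gamma})$-approximation decides whether $\mathrm{OPT}\le\Gamma$. The other two statements follow. ∎

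## 4 PTAS for arbitrary capacity

By Proposition 2.4, it suffices to treat a normalized instance. Let $V$ be its set of weights. Every batch costs between $1$ and $W$. We put
$$D=qWh,\qquad\text{so that}\qquad W/D\le qW/D=\varepsilon .$$

### 4.1 Decomposition of the line

We first choose points that measure the length of a job relative to the optimal cost.

**Lemma 4.1.** In polynomial time we can select endpoints $x_1<\dots<x_m$, called *marks*, with the following properties.

(i) $m\le3\,\mathrm{OPT}$.

(ii) Every job contains a mark.

(iii) Each of the *atoms* $A_0=(-\infty,x_1)$, $A_i=[x_i,x_{i+1})$ for $1\le i<m$, and $A_m=[x_m,\infty)$ contains at most $U$ endpoints.

*Proof.* As long as some job contains no mark, take such a job with the smallest right endpoint and mark that endpoint. This gives (ii). The jobs taken are pairwise disjoint, so they lie in different batches, and there are at most $\mathrm{OPT}$ of them.

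Next, mark every $U$-th endpoint in sorted order. This gives (iii), and adds at most $2n/U\le2w(J)/U\le2\,\mathrm{OPT}$ marks. ∎

The *span* of a job is the number of marks it contains. For $0\le i<h$, let $J_i$ be the set of jobs whose span lies in $[D^{5i+1},D^{5i+6})$. Choose $i$ minimizing $w(J_i)$, and set
$$\ell=D^{5i+1},\qquad s=D\ell,\qquad t=D^2s,\qquad K=2Ds .$$

Starting from $A_0$, we group the atoms into *cells* of $s$ consecutive atoms and into *runs* of $t$ consecutive atoms. The last cell and the last run may be smaller. Each run is a union of cells. The *boundaries* between cells are the marks $x_s,x_{2s},\dots$, and there are at most $m/s$ of them.

A run is *inner* if it is neither the first nor the last. An inner run contains exactly $t$ marks, so there are at most $m/t$ inner runs. Only an inner run can be contained in the interval of a job.

We distinguish four kinds of jobs.

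- A job is *medium* if it belongs to $J_i$.
- A job is *long* if its span is at least $D^5\ell=D^2t$.
- A job is *local* if its span is less than $\ell$ and its interval lies in one cell.
- A job is *crossing* if its span is less than $\ell$ and it is not local.

A long job contains at least $D^2t-1$ consecutive atoms. Hence it contains at least $D^2-1\ge D$ whole runs, and in particular a boundary.

**Lemma 4.2.** In polynomial time we can batch the medium and crossing jobs at cost at most $\varepsilon\,\mathrm{OPT}+2\varepsilon m$.

*Proof.* Every medium job contains one of $x_\ell,x_{2\ell},\dots$, and $w(J_i)\le w(J)/h$. By Proposition 2.1, we can batch these jobs at cost at most
$$\frac{w(J)}{hU}+\frac{Wm}{\ell}\le\varepsilon\,\mathrm{OPT}+\varepsilon m .$$

A crossing job contains a boundary that lies strictly to the right of its left endpoint. Its span is less than $\ell$, so its left endpoint lies in one of the $\ell$ atoms preceding this boundary. Thus at most $\ell U$ crossing jobs are associated with each boundary, and they fit into $\ell$ batches. The total cost is at most $\ell W\cdot m/s=Wm/D\le\varepsilon m$. ∎

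### 4.2 A linear program for the local and long jobs

An *option* $o$ for a cell $C$ consists of:

- a list of at most $K$ slots, located at endpoints in $C$ and with heights in $V$;
- a vector $(\sigma_v(o))_{v\in V}$ of nonnegative integers.

We require that the slots accommodate the local jobs of $C$ together with $\sigma_v(o)$ *placeholders* of weight $v$ for each $v\in V$. A placeholder is a job whose interval contains all the endpoints in $C$. Let $c(o)$ be the sum of the heights of the slots. Note that $\sum_v\sigma_v(o)\le KU$.

A cell contains at most $sU$ endpoints. It therefore has at most
$$(sUq+1)^K(KU+1)^q \tag{3}$$
candidate options, and each can be tested by Proposition 2.2.

A cell has at most $sU$ local jobs, and each contains one of the at most $s$ marks of the cell. By Proposition 2.1(b), these jobs fit into at most $2s\le K$ batches with common points at those marks. Hence every cell has a *default option*, with $\sigma=0$ and cost at most $2sW$.

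The linear program has three kinds of nonnegative variables. The variable $y_{C,o}$ chooses option $o$ for cell $C$. For a long job $j$ and a run $R\subseteq I_j$, the variable $f_{j,R}$ assigns $j$ to $R$. The variable $z_j$ *sets aside* the long job $j$ at price $w_j/U$.

$$
\begin{aligned}
\text{(LP)}\qquad\min\quad&\sum_{C}\sum_o c(o)\,y_{C,o}+\sum_{j\text{ long}}\frac{w_j}{U}\,z_j\\
\text{s.t.}\quad&\sum_o y_{C,o}=1&&\text{for each cell }C,\\
&z_j+\sum_{R\subseteq I_j}f_{j,R}=1&&\text{for each long job }j,\\
&\sum_{\substack{j\text{ long},\ w_j=v\\ R\subseteq I_j}}f_{j,R}\le\sum_{C\subseteq R}\sum_o\sigma_v(o)\,y_{C,o}&&\text{for each run }R\text{ and }v\in V .
\end{aligned}
$$

This program is not an exact relaxation. It limits the number of slots in a cell, and it does not let a long job use the runs that it only partly covers. The next lemma shows that both restrictions are cheap.

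**Lemma 4.3.** The optimal value of (LP) is at most $(1+\varepsilon)\mathrm{OPT}+2\varepsilon m$.

*Proof.* Take an optimal batching of the local and long jobs. It costs at most $\mathrm{OPT}$. Attribute each batch to the cell containing its position; every local job is then served in its own cell. Call a cell *crowded* if it receives more than $K$ batches.

For a cell that is not crowded, we choose the following option. Its slots are the positions and costs of the batches of the cell, and $\sigma_v$ is the number of long jobs of weight $v$ in these batches. Its cost equals the cost of these batches.

For a crowded cell, we choose the default option and set aside all long jobs served in the cell. The total price of these jobs is at most the cost of the batches of the cell. That cost exceeds $K$, and the default option costs at most $2sW=(W/D)K\le\varepsilon K$. So far, the objective value is therefore at most $(1+\varepsilon)\mathrm{OPT}$.

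It remains to assign the other long jobs. Fix $v\in V$, and let $S$ be the set of long jobs of weight $v$ served in cells that are not crowded. Let $\kappa_R$ be the number of jobs of $S$ served in the run $R$. This is exactly the right-hand side of the last constraint of (LP) for $R$ and $v$. For $j\in S$, let $N(j)$ be the set of runs contained in $I_j$. It consists of at least $D$ consecutive inner runs.

Consider any $Z\subseteq S$, and split $N(Z)$ into maximal blocks of consecutive runs. Each block has at least $D$ inner runs, so there are at most $m/(tD)$ blocks.

At most $\sum_{R\in N(Z)}\kappa_R$ jobs of $Z$ are served in runs of $N(Z)$. Suppose that $j\in Z$ is served in a run $R\notin N(Z)$. Then $R$ meets $I_j$ without being contained in it. So $R$ contains an endpoint of $I_j$ and is adjacent to $N(j)$, and hence to a block. At most $2m/(tD)$ runs are adjacent to blocks, and each contains at most $tU$ endpoints. Therefore
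$$|Z|-\sum_{R\in N(Z)}\kappa_R\le\frac{2m}{tD}\cdot tU=\frac{2mU}{D}.$$

By Lemma 2.3, all but at most $2mU/D$ jobs of $S$ can be assigned to runs that they contain, within the capacities $\kappa_R$. We set aside the rest. Over all $v\in V$, this costs at most
$$q\cdot\frac{2mU}{D}\cdot\frac WU=2\varepsilon m .\qquad∎$$

**Lemma 4.4.** Given a feasible solution of (LP), we can compute an integral feasible solution whose value is larger by at most $4\varepsilon m$. The time required is polynomial in the size of (LP) and of the given solution.

*Proof.* We first fix $f$ and $z$, and optimize the variables $y$ separately in each run.

In a run that is not inner, no long job is assigned, and we take a cheapest option in every cell.

In an inner run $R$, the variables $y$ are subject to one equation per cell and at most $q$ inequalities. We take an optimal vertex of this system. Its number of positive coordinates is at most the number of cells of $R$ plus $q$. Every cell has at least one positive coordinate, so all but at most $q$ cells of $R$ have an integral choice.

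We give each exceptional cell its default option, at a cost of at most $2sW$. For each such cell, the right-hand sides of the constraints of $R$ decrease by at most $KU$ in total. We restore feasibility by moving a total amount of at most $qKU$ from the variables $f_{j,R}$ to the corresponding variables $z_j$. Each unit moved costs at most $W/U$.

The increase for one inner run is thus at most $q(2sW+KW)\le2qKW$. The total increase is at most
$$2qKW\cdot\frac mt=\frac{4qW}{D}\,m=4\varepsilon m .$$

Now $y$ is integral. With $y$ fixed, the program in $f$ and $z$ is a transportation problem with integer capacities. It has an integral optimal solution, which can be found in polynomial time [14]. ∎

**Lemma 4.5.** From an integral feasible solution of (LP) of value $\Lambda$, we can compute a batching of the local and long jobs of cost at most $\Lambda+\varepsilon m$.

*Proof.* In each cell, assign the local jobs and the placeholders to the slots of the chosen option. A run $R$ has at least as many placeholders of weight $v$ as there are long jobs of weight $v$ assigned to it. The interval of each such job contains $R$, so the job can take the place of any of these placeholders. After deleting the unused placeholders and the empty slots, we have batches of total cost at most $\sum_{C,o}c(o)y_{C,o}$.

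Every job that was set aside is long, and so contains a boundary. By Proposition 2.1(b), we can batch these jobs at cost at most
$$\sum_j\frac{w_j}{U}z_j+\frac{Wm}{s}\le\sum_j\frac{w_j}{U}z_j+\varepsilon m .\qquad∎$$

### 4.3 The algorithm

Algorithm 1 collects the steps above.

> **Algorithm 1.** Approximation scheme for a normalized instance
>
> 1. Compute the marks (Lemma 4.1), choose $\ell$, and form the cells and runs.
> 2. Batch the medium and crossing jobs (Lemma 4.2).
> 3. List all options of each cell and solve (LP).
> 4. Round the solution to an integral one (Lemma 4.4).
> 5. Batch the local and long jobs (Lemma 4.5).
> 6. Return the batches of steps 2 and 5.

**Theorem 4.6.** Capacitated max-batching admits a deterministic PTAS when the capacity $U$ is part of the input. A $(1+\varepsilon)$-approximate solution can be computed in time $(2U)^{g(\varepsilon)}\cdot\mathrm{poly}(|I|)$, where $g(\varepsilon)=2^{O(1/\varepsilon^2)}$, $|I|$ is the input length, and the polynomial does not depend on $\varepsilon$.

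*Proof.* We first bound the running time. Since $D=2^{O(h)}$, the parameters $\ell$, $s$, $t$ and $K$ are all $2^{O(h^2)}$. By (3), each cell has at most $(2U)^{2^{O(h^2)}}$ candidate options, and there are $O(n)$ cells. Every step of Algorithm 1 is polynomial in $|I|$ and in the number of candidate options. Together with Proposition 2.4, this gives the stated bound. It is polynomial for fixed $\varepsilon$ because $U\le n$.

We next bound the cost. On a normalized instance, Lemmas 4.2–4.5 show that the output costs at most
$$\bigl(\varepsilon\,\mathrm{OPT}+2\varepsilon m\bigr)+\bigl((1+\varepsilon)\mathrm{OPT}+2\varepsilon m\bigr)+4\varepsilon m+\varepsilon m=(1+2\varepsilon)\mathrm{OPT}+9\varepsilon m .$$
By Lemma 4.1(i), this is at most $(1+29\varepsilon)\mathrm{OPT}$.

For a general instance, Proposition 2.4 gives the ratio
$$(1+4\varepsilon)(1+\varepsilon)(1+29\varepsilon)\le1+40\varepsilon,$$
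where we use $\varepsilon\le1/30$. Rescaling $\varepsilon$ completes the proof. ∎

For fixed $U$, the factor $(2U)^{g(\varepsilon)}$ depends only on $\varepsilon$, so the scheme is an EPTAS. By Theorem 3.2, no scheme has this property for arbitrary capacity unless FPT = W[1].
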